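\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HR}{\mathsf{HR}}
\newcommand{\VR}{\mathsf{VR}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\Knn}{\overrightarrow{K}_{n,n}}
\newcommand{\glue}{\mathbin{\Box}}

\title{$\HR$- and $\VR$-recognizability differ\\ only on unbreakable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
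A set of finite graphs may be recognizable with respect to the operations of
Hyperedge Replacement ($\HR$) or to those of Vertex Replacement ($\VR$). The
second notion implies the first, and Courcelle and Weil proved the converse for
graphs that exclude a complete bipartite subgraph. We determine exactly when the
converse holds. An $\HR$-recognizable set is $\VR$-recognizable if and only if it
agrees with a $\VR$-recognizable set on every unbreakable class, that is, on
every class in which separations of bounded order have a side of bounded size.
We deduce a necessary and sufficient combinatorial condition, on an arbitrary
class of graphs, for all its $\HR$-recognizable subsets to be
$\VR$-recognizable. For a recognizable class, the condition says that cuts of
bounded rank are not crossed by large complete bipartite subgraphs. For a
hereditary class, it is that of Courcelle and Weil. All results are proved for
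finite relational structures of any arity.
\end{abstract}

\section{Introduction}

A language of words is recognizable when it is a union of classes of a
congruence of finite index. Mezei and Wright \cite{MW} carried this definition
over to general algebras, and Courcelle \cite{C90,C92} applied it to graphs. It
explains why monadic second-order properties can be checked efficiently on graphs
of bounded tree-width or clique-width, see the book \cite{CE}.

For graphs, the algebra has to be chosen, and two choices are standard. The
operations of the $\HR$-\emph{algebra} glue graphs along a bounded number of
vertices. Those of the $\VR$-\emph{algebra} form disjoint unions and add all edges
between two labelled sets of vertices. Courcelle and Weil \cite{CW} compared the
two resulting notions. Every $\VR$-recognizable set is $\HR$-recognizable. The
converse is false, because every set of cliques is $\HR$-recognizable. Their main
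theorem on this comparison \cite[Theorem 6.1]{CW} is that the converse holds for
sets of graphs that do not contain the directed complete bipartite graph $\Knn$ as
a subgraph, for some $n$. They also showed that $\VR$-recognizability extends
to relational structures, by means of a signature $\calS$ which consists of
disjoint union and the quantifier-free definable operations. Their partial
converse, however, concerns graphs only.

As far as we know, this sufficient condition has not been weakened since. In this
article we replace it by necessary and sufficient conditions, valid for all finite
relational structures. Two notions are involved. A class is \emph{unbreakable} if
its separations of bounded order have a side of bounded size. It is
\emph{cut-sparse} if its cuts of bounded rank are not crossed by arbitrarily large
complete bipartite subgraphs. Let us say that the two notions of recognizability
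\emph{coincide in} a class if all its $\HR$-recognizable subsets are
$\VR$-recognizable. Stated for graphs, our main results are:

\smallskip
1) an $\HR$-recognizable set is $\VR$-recognizable if and only if, on every
unbreakable class, it agrees with some $\VR$-recognizable set
(Theorem~\ref{thm sets}),

2) the two notions coincide in an arbitrary class if and only if all its
unbreakable subclasses are cut-sparse (Theorem~\ref{thm classes}),

3) they coincide in an $\HR$-recognizable class if and only if it is cut-sparse,
and every cut-sparse class is contained in a recognizable one
(Theorem~\ref{thm cut-sparse}),

4) they coincide in a hereditary class if and only if it excludes some $\Knn$
(Theorem~\ref{thm hereditary}).
\smallskip

We now comment on these results. A class that excludes $\Knn$ is trivially
cut-sparse, so each of 2) and 3) contains the theorem of Courcelle and Weil.
Cut-sparseness is a much weaker hypothesis: there is a first-order definable
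cut-sparse class in which every undirected graph occurs as an induced subgraph
(Example~\ref{ex triangles}). For relational structures, the configuration to be
excluded in 4) is a complete bipartite graph between \emph{tuples}. It is not
necessary to exclude complete bipartite subgraphs of the Gaifman graph.

Theorem~\ref{thm cut-sparse} also treats a second way of comparing the two notions
on a class $\calC$, namely by the intersections with $\calC$ of all recognizable
sets. For coloured graphs whose underlying graph is in $\calC$, these
intersections are the same for $\HR$ and $\VR$ exactly when $\calC$ is cut-sparse.
No assumption on $\calC$ is needed for this.

Courcelle and Weil ask in their conclusion whether the two notions can be
separated by an argument other than the impossibility of splitting a large clique
with $\HR$-operations. In the following sense, the answer is no. Every
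$\HR$-recognizable set that is not $\VR$-recognizable has a subset which is again
not $\VR$-recognizable, and which is $\HR$-recognizable simply because it is
unbreakable (Corollary~\ref{cor example}).

Our proofs use several earlier ideas. The description of $\HR$-recognizability by
a Myhill--Nerode condition comes from Abrahamson and Fellows \cite{AF} and
Courcelle \cite{C94}. Turning a small labelled set of vertices into sources, as in
Lemma~\ref{lem small}, is the idea behind the \emph{expansions} of \cite{CW}, and
Lemma~\ref{lem unbreakable} generalizes the example of cliques given there.
Replacing one side of a separation by a smallest equivalent graph goes back to
Fellows and Langston \cite{FL}. Lokshtanov, Ramanujan, Saurabh and Zehavi
\cite{LRSZ} use this replacement to reduce monadic second-order model checking to
unbreakable graphs, a notion from parameterized complexity \cite{CCHPP}. Their
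reduction suggested the form of Theorem~\ref{thm sets}. In the absence of
$K_{n,n}$, cuts of low rank are known to be close to small separations, see Gurski
and Wanke \cite{GW} and Boja\'nczyk \emph{et al.} \cite{BPPSS}. What has to be
added here is a way to make a whole matrix of structures unbreakable while
keeping its rows distinct.

Other work since \cite{CW} has gone in different directions. Blumensath and
Courcelle \cite{BC} enlarge the signature $\calS$ without changing its
recognizable sets. Boja\'nczyk and Pilipczuk \cite{BP} and Siebertz \cite{Sie}
characterize recognizability logically, for bounded tree-width and bounded
clique-width respectively. No bound on width is assumed below.

Section~\ref{sec rec} contains the definitions and describes both notions of
recognizability in terms of matrices. Result 1) is proved in
Section~\ref{sec sets}, and the others in Section~\ref{sec classes}.

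\section{Recognizability}\label{sec rec}

Let $R$ be a finite set of relation symbols, of arity at most $\rho$, where
$\rho\ge 2$. A \emph{structure} $G$ is a finite, possibly empty, $R$-structure.
We write $D_G$ for its domain, $|G|$ for its number of elements, and $G[X]$ for
the substructure induced by $X$. A \emph{tuple of $G$} is a member of one of its
relations. Isomorphic structures are identified. \emph{Graphs} are the structures
with a single binary relation, and a graph is \emph{undirected} if this relation
is symmetric and has no loops.

\subsection{Algebras of relational structures}

We follow \cite[Sections 3 and 5]{CW}. An $(R',C)$-structure is a finite
$R'$-structure with a distinguished element, called a \emph{source}, for each
label in the finite set $C$. Its \emph{type} is the substructure induced by the
sources, together with their labels.

The signature $\calS$ has a sort for each pair $(R',C)$. Its operations are the
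disjoint union $\oplus$ of two structures with disjoint sets of source labels,
and the \emph{quantifier-free definable} (qfd) operations. A qfd operation uses
quantifier-free formulas to select a subset of the domain, to define new relations
on it, and to choose new sources among the old ones. The signature $\HR$ has the
sorts $(R,C)$. It consists of $\oplus$ and of the qfd operations that rename a
source, forget a source, or fuse two sources.

A congruence is \emph{locally finite} if it has finitely many classes of each
sort. A set of structures is \emph{$\calS$-recognizable} (resp.\
\emph{$\HR$-recognizable}) if it is a union of classes of a locally finite
congruence for $\calS$ (resp.\ $\HR$). We use the following known facts.

\begin{itemize}
\item[(R1)] Every $\calS$-recognizable set is $\HR$-recognizable, and both families
are closed under intersection \cite[Proposition 2.1]{CW}.
\item[(R2)] A set of graphs is $\calS$-recognizable if and only if it is
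$\VR$-recognizable \cite[Theorem 4.5]{CW}.
\item[(R3)] For each $d$, satisfying the same first-order sentences of quantifier
depth at most $d$ is a locally finite $\calS$-congruence (Feferman and Vaught
\cite{FV}, see \cite[Theorem 3.12]{CW}).
\item[(R4)] Every set defined by a monadic second-order sentence is
$\calS$-recognizable (Courcelle \cite{C92}).
\end{itemize}

In view of (R2), we work with $\calS$ from now on. For graphs, $\calS$ may be
replaced by $\VR$ in our results. We say that $L$ \emph{agrees with $L'$ on}
a class $\calC$ if $L\cap\calC=L'\cap\calC$.

\subsection{Products and their matrices}

A \emph{pattern} is a pair $(r,I)$, where $r\in R$ and $I$ is a nonempty proper
subset of the set of argument positions of $r$. Let $\bar I$ be the set of the
other positions. If $u\in D^I$ and $v\in D^{\bar I}$, then $uv$ denotes the tuple
that they form together. For sets $P\subseteq D^I$ and $Q\subseteq D^{\bar I}$, we
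put $PQ=\{uv\mid u\in P,\ v\in Q\}$. The \emph{support} of a set of tuples is the
set of all their entries.

A \emph{scheme} $\Pi=(S,\Gamma)$ consists of a finite set $S$ of sources and a
finite set $\Gamma$ of \emph{channels}. Each channel $c$ has a pattern
$(r_c,I_c)$. A \emph{left $\Pi$-structure} is a structure $A$ with
$S\subseteq D_A$, equipped with a set $P_c(A)\subseteq D_A^{I_c}$ for each channel
$c$. A \emph{right $\Pi$-structure} $B$ is defined in the same way, with
$P_c(B)\subseteq D_B^{\bar I_c}$. Isomorphisms of these objects must fix $S$
pointwise. We write $V_c(A)$ and $V_c(B)$ for the supports of $P_c(A)$ and
$P_c(B)$.

To form the \emph{product} $A\otimes_\Pi B$, take copies with $D_A\cap D_B=S$, form
their union, and add the tuples of $P_c(A)P_c(B)$ to the relation $r_c$ for each
channel $c$. For graphs, a channel adds all edges from a set of vertices of $A$ to
a set of vertices of $B$, or all edges in the opposite direction. If
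$\Gamma=\emptyset$, the product just glues $A$ and $B$ along $S$, and we write it
$A\glue B$.

The \emph{$\Pi$-matrix} of a set $L$ has a row for each left $\Pi$-structure $A$
and a column for each right $\Pi$-structure $B$. Its entry is $1$ if
$A\otimes_\Pi B\in L$, and $0$ otherwise. A $0/1$ matrix has \emph{finite index} if
it has finitely many distinct rows or, equivalently, finitely many distinct
columns. Two observations are immediate.

\begin{itemize}
\item[(M1)] Suppose that the rows and the columns are each partitioned into
finitely many classes. If all the resulting blocks have finite index, so does the
matrix.
\item[(M2)] The entrywise conjunction of two matrices of finite index has finite
index.
\end{itemize}

The next statement is of a standard kind; for graphs, part (1) is in \cite{C94}.
We give a proof adapted to our definitions.

\begin{proposition}\label{prop matrix}
Let $L$ be a set of structures.
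\begin{itemize}
\item[(1)] $L$ is $\HR$-recognizable if and only if its $\Pi$-matrix has finite
index for every scheme $\Pi$ without channels.
\item[(2)] $L$ is $\calS$-recognizable if and only if its $\Pi$-matrix has finite
index for every scheme $\Pi$. It suffices to check this for schemes without
sources.
\end{itemize}
\end{proposition}

\begin{proof}
View the sets $P_c$ as additional relations. Then $A\otimes_\Pi B$ is obtained by
renaming the sources and additional relations of $B$, applying $\oplus$, adding
the new tuples by a qfd operation, and fusing and forgetting sources. If there is
no channel, only $\HR$-operations are used. So congruent left structures have equal
rows, and the conditions are necessary.

For the converses, call \emph{context} a term $t$ with a single occurrence of a
variable, in which arbitrary structures may be used as constants. Declare $G$ and
$G'$, of the same sort, equivalent if $t(G)\in L\Leftrightarrow t(G')\in L$ for all
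contexts with values of sort $(R,\emptyset)$. This is a congruence, and $L$ is a
union of its classes.

Fix a sort, and one of the finitely many types $\tau$ of this sort. We find
finitely many pairs $(\Pi,g)$, where $g$ maps structures of type $\tau$ to left
$\Pi$-structures, with the following property. For every such context $t$, there
are one of these pairs and a right $\Pi$-structure $B$ such that
\[ t(G)=g(G)\otimes_\Pi B\qquad\text{for all $G$ of type $\tau$.}\]
The class of $G$ is then determined by the rows of the structures $g(G)$, and the
congruence is locally finite.

In the case of $\HR$, the structure $t(G)$ arises from the disjoint union of $G$
and the constants by identifications. These involve only sources of $G$ and
elements of the constants, and they depend only on $t$ and $\tau$. They induce a
partition of the source labels of $G$. Let $g$ fuse the sources in each block of
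this partition, let $\Pi$ have one source per block and no channel, and let $B$ be
$t(\tau)$ with the corresponding sources.

In the case of $\calS$, let $W$ be the disjoint union of the domains of the
constants. The domain of $t(G)$ is a subset of $D_G\sqcup W$. The
\emph{description} of a tuple over $D_G\sqcup W$ lists its entries from $W$, with
their positions, and gives the quantifier-free type in $G$ of the remaining
entries (relative to the sources of $G$). By induction on $t$, the following hold
uniformly for all $G$ of type $\tau$:
\begin{itemize}
\item each source of $t(G)$ is a fixed element of $W$ or a fixed source of $G$;
\item whether a tuple lies in the domain of $t(G)$, and its quantifier-free type in
$t(G)$, depend only on its description.
\end{itemize}
Let $\Pi$ have no source, and one channel $(r,I,\theta)$ for each pattern $(r,I)$
and each quantifier-free type $\theta$ of $I$-indexed tuples in the given sort. Let
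$g(G)$ be the substructure of $t(G)$ induced by the elements from $D_G$. Its set
for the channel $(r,I,\theta)$ consists of the tuples over its domain that have type
$\theta$ in $G$. Let $B$ be the substructure induced by the elements from $W$. Its
set for this channel consists of those $v$ such that the description given by
$\theta$ and $v$ is that of a tuple in $r$. Then $B$ does not depend on $G$, and
$t(G)=g(G)\otimes_\Pi B$. Finally $g$ is defined by quantifier-free formulas between
two fixed sorts, so there are finitely many possibilities for it.
\end{proof}

\subsection{Separations and cuts}

A \emph{separation} of $G$ is a pair $(X,Y)$ with $X\cup Y=D_G$, such that every
tuple of $G$ lies entirely in $X$ or entirely in $Y$. Its \emph{order} is
$|X\cap Y|$. In this situation $G=G[X]\glue G[Y]$, with $X\cap Y$ as set of sources.

A class $\calU$ is \emph{unbreakable} if for each $s$ there is a number $f(s)$ such
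that $\min(|X|,|Y|)\le f(s)$ for every separation $(X,Y)$ of order at most $s$ of a
member of $\calU$. For each $s$, it is enough to have such a bound for all but
finitely many members.

A \emph{cut} of $G$ is a pair $\xi=(X,Y)$ of complementary subsets of $D_G$. For a
pattern $e=(r,I)$ and $u\in X^I$, let
\[N_e(u)=\{v\in Y^{\bar I}\mid uv\in r_G\}.\]
The \emph{neighbourhoods} of $\xi$ are the pairs $(e,N)$ where $N$ is a nonempty set
of the form $N_e(u)$. Their number is the \emph{rank} $\rk(\xi)$. For undirected
graphs, this rank and the cut-rank of Oum and Seymour \cite{OS} are bounded by
functions of each other.

An \emph{$n$-biclique} of $G$ is given by a pattern $(r,I)$ and sets
$P\subseteq D_G^I$ and $Q\subseteq D_G^{\bar I}$, of $n$ tuples each, such that
$PQ\subseteq r_G$. It \emph{crosses} the cut $\xi=(X,Y)$ if $P\subseteq X^I$ and
$Q\subseteq Y^{\bar I}$. Let $\bc(\xi)$ be the largest $n\ge0$ such that an
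$n$-biclique crosses $\xi$. In a graph, a subgraph $\Knn$ is an $n$-biclique, and a
$2n$-biclique contains a subgraph $\Knn$. For fixed $k$ and $n$, the conditions
$\rk(\xi)\le k$ and $\bc(\xi)\le n$ are first-order, with $X$ as a unary relation.

A class is \emph{cut-sparse} if, for each $k$, the numbers $\bc(\xi)$ are bounded as
$\xi$ ranges over the cuts of rank at most $k$ of its members.

Finally, two subsets $V,W$ of $D_G$ are \emph{joined} if any $v\in V$ and $w\in W$
occur in a common tuple of $G$. We write $\Pi_k$ for the scheme with no source and
$k$ channels of each pattern.

\begin{lemma}\label{lem basic}
Let $G$ be a structure.
\begin{itemize}
\item[(1)] If $V$ and $W$ are joined and both have more than $s$ elements, then every
separation of order at most $s$ has a side containing $V\cup W$. This applies to
the two supports of an $n$-biclique if $n>s^\rho$.
\item[(2)] If $(X,Y)$ is a cut of rank at most $k$, then $G=A\otimes_{\Pi_k}B$, where
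the structures underlying $A$ and $B$ are $G[X]$ and $G[Y]$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $(X,Y)$ be the separation. Some $v\in V$ is outside $X\cap Y$, say
$v\in X\setminus Y$. All tuples containing $v$ lie in $X$, so $W\subseteq X$. Then some
$w\in W$ is in $X\setminus Y$, so $V\subseteq X$. For the last assertion, a set of
tuples whose support has at most $s$ elements has at most $s^\rho$ members.

(2) To each neighbourhood $(e,N)$, assign its own channel $c$ of pattern $e$, with
$P_c(A)=\{u\mid N_e(u)=N\}$ and $P_c(B)=N$. Leave the other channels empty.
\end{proof}

\section{$\HR$-recognizable sets which are $\calS$-recognizable}\label{sec sets}

In this section we prove our first result, which makes no structural assumption on
the set considered.

\begin{theorem}\label{thm sets}
Let $L$ be an $\HR$-recognizable set of structures. The following are equivalent.
\begin{itemize}
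\item[(1)] $L$ is $\calS$-recognizable.
\item[(2)] On every unbreakable class, $L$ agrees with some $\calS$-recognizable set.
\item[(3)] For every unbreakable class $\calU$ and every scheme $\Pi$, there is a bound
on the number of distinct rows in those submatrices $\calA\times\calB$ of the
$\Pi$-matrix of $L$ for which all products $A\otimes_\Pi B$ ($A\in\calA$, $B\in\calB$)
lie in $\calU$.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm sets}}

It is clear that (1) implies (2), and (2) implies (3) by
Proposition~\ref{prop matrix}. We assume that $L$ is not $\calS$-recognizable, and we
show that (3) fails.

By Proposition~\ref{prop matrix}, some matrix of $L$ has infinite index. Among all
schemes with this property, with any number of sources, we choose $\Pi=(S,\Gamma)$
with \emph{as few channels as possible}. Since $L$ is $\HR$-recognizable,
$\Gamma\ne\emptyset$. Let $M$ be the $\Pi$-matrix of $L$.

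The first two lemmas use this choice to discard parts of $M$. In what remains, no
small separation can separate the supports of the channels. The third lemma bounds
the side of a separation that lies away from them.

\paragraph{Small supports}
We first discard the structures in which a channel involves few elements.

\begin{lemma}\label{lem small}
Let $n$ be an integer. The left structures $A$ such that $|V_c(A)|\le n$ for some
$c\in\Gamma$ give finitely many distinct rows of $M$. The same holds for right
structures and columns.
\end{lemma}

\begin{proof}
Up to renaming the elements outside $S$, there are finitely many possibilities for
$c$, for the set $T=V_c(A)\setminus S$ and for the set
$P=P_c(A)\subseteq(S\cup T)^{I_c}$. So we may fix $c$, $T$ and $P$.

Let $\Pi'=(S\cup T,\Gamma\setminus\{c\})$. By ignoring $P_c(A)$, we view $A$ as a left
$\Pi'$-structure. Given a right $\Pi$-structure $B$, form a right $\Pi'$-structure $B'$
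by adding the elements of $T$ to the domain, adding the tuples of $P\,P_c(B)$ to $r_c$,
and dropping the channel $c$. Then $B'$ does not depend on $A$, and
$A\otimes_\Pi B=A\otimes_{\Pi'}B'$. So the row of $A$ in $M$ is determined by its row
in the $\Pi'$-matrix, which has finite index by the choice of $\Pi$. The argument for
columns is symmetric.
\end{proof}

\paragraph{Split structures}
Let $(\Gamma_1,\Gamma_2)$ be an ordered partition of $\Gamma$ into two nonempty sets. We
say that it \emph{$n$-splits} a left or right $\Pi$-structure $A$ if the underlying
structure of $A$ has a separation $(X_1,X_2)$ of order at most $n$, such that
$V_c(A)\subseteq X_i$ whenever $c\in\Gamma_i$.

\begin{lemma}\label{lem split}
The submatrix of $M$ formed by the left and the right structures that are $n$-split by
$(\Gamma_1,\Gamma_2)$ has finite index.
\end{lemma}

\begin{proof}
For each such left structure $A$, choose a separation $(X_1,X_2)$ as in the definition
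and add $S$ to both sides. Then $X_1\cap X_2=S\cup T$, where $T$ is disjoint from $S$ and
$|T|\le n$. By (M1) and a renaming of elements, we may assume that $T$ is the same set for
all $A$. In the same way, the right structures $B$ have separations $(Y_1,Y_2)$ with
$Y_1\cap Y_2=S\cup T'$, for a fixed set $T'$ disjoint from $S\cup T$.

Let $S^*=S\cup T\cup T'$ and $\Pi^i=(S^*,\Gamma_i)$, for $i=1,2$. Let $A_i$ be the left
$\Pi^i$-structure that consists of $A[X_i]$, the sets $P_c(A)$ for $c\in\Gamma_i$, and
the elements of $T'$ as isolated elements. Define $B_i$ likewise from $B[Y_i]$ and $T$.
Gluing along $S^*$, we have
\begin{equation}\label{eq split}
A\otimes_\Pi B=(A_1\otimes_{\Pi^1}B_1)\glue(A_2\otimes_{\Pi^2}B_2).
\end{equation}
The second factor can be absorbed into $B_1$. In other words, as a function of $A_1$, the
right-hand side has the form $A_1\otimes_{\Pi^1}B^*$. So its membership in $L$ does not
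change if $A_1$ is replaced by a structure with the same row in the $\Pi^1$-matrix. The
same holds for $A_2$ and $\Pi^2$.

Making these two replacements in turn in (\ref{eq split}), we see that the row of $A$ in
the submatrix is determined by the rows of $A_1$ and $A_2$. Both $\Pi^1$ and $\Pi^2$ have
fewer channels than $\Pi$, so there are finitely many such pairs of rows.
\end{proof}

\paragraph{Smallest representatives}
For each of the distinct rows of $M$, choose a left structure of minimum size with this
row, and let $\calA$ be the set of chosen structures. Choose a set $\calB$ of right
structures in the same way for the columns. The submatrix $\calA\times\calB$ still has
infinite index.

Since $L$ is $\HR$-recognizable, for each $s$ there is a number $F(s)$ with the following
property. In the matrix of $L$ for a scheme with at most $s$ sources and no channel, every
row is the row of a structure with at most $F(s)$ elements.

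\begin{lemma}\label{lem minimal}
Let $A\in\calA\cup\calB$, and let $(X,Y)$ be a separation of $A$ of order at most $s$. If
$X$ contains $S$ and all the supports $V_c(A)$, then $|Y|\le F(s)$.
\end{lemma}

\begin{proof}
Say that $A\in\calA$. Then $A[X]$ is a left $\Pi$-structure and, for every $B$,
\[A\otimes_\Pi B=A[Y]\glue(A[X]\otimes_\Pi B),\]
where the gluing is along $X\cap Y$. Let $H$ be a structure with these sources, with the
same row as $A[Y]$, and with at most $F(s)$ elements. Gluing $H$ to $A[X]$ gives a left
$\Pi$-structure with the same row as $A$ in $M$. It has $|A|-|Y|+|H|$ elements, so
$|Y|\le|H|$ by the minimality of $A$.
\end{proof}

\paragraph{Construction of the unbreakable class}
Fix $n\ge1$. Classify the members of $\calA$, and those of $\calB$, according to two
pieces of information: whether some support has at most $n$ elements, and which partitions
$(\Gamma_1,\Gamma_2)$ $n$-split them. There are finitely many classes. By (M1), one of the
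resulting blocks has infinite index. For all $A$ and $B$ in this block,
Lemmas~\ref{lem small} and~\ref{lem split} show that
\begin{itemize}
\item[(a)] all the supports $V_c(A)$ and $V_c(B)$ have more than $n$ elements;
\item[(b)] no partition $(\Gamma_1,\Gamma_2)$ $n$-splits both $A$ and $B$.
\end{itemize}
Inside this block, choose a finite submatrix $\calA_n\times\calB_n$ with $n$ distinct rows.

Let $A\in\calA_n$ and $B\in\calB_n$, and let $(X,Y)$ be a separation of $A\otimes_\Pi B$ of
order at most $s$, where $s\le n$. It restricts to separations of $A$ and of $B$, of order
at most $s$. For each channel $c$, the sets $V_c(A)$ and $V_c(B)$ are joined in the product.
By (a) and Lemma~\ref{lem basic}(1), their union lies in $X$ or in $Y$.

Let $\Gamma_1$ be the set of channels for which this union lies in $X$, and let
$\Gamma_2=\Gamma\setminus\Gamma_1$. By (b), one of $\Gamma_1$ and $\Gamma_2$ is empty.
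Exchanging $X$ and $Y$ if necessary, we may assume that all supports lie in $X$. Now
Lemma~\ref{lem minimal} applies to the separation $((X\cap D_A)\cup S,\ Y\cap D_A)$ of $A$,
which has order at most $s+|S|$, and to the corresponding separation of $B$. Therefore
\begin{equation}\label{eq bound}
|Y|\le 2F(s+|S|).
\end{equation}

Let $\calU$ be the set of all products $A\otimes_\Pi B$ with $A\in\calA_n$, $B\in\calB_n$
and $n\ge1$. The bound (\ref{eq bound}) does not depend on $n$. For a given $s$, it covers
all members of $\calU$ except the finitely many that come from some $n<s$. So $\calU$ is
unbreakable, and the submatrices $\calA_n\times\calB_n$ show that (3) fails. This proves
Theorem~\ref{thm sets}.\qed

\begin{remark}
Lemma~\ref{lem small} alone gives a short proof of \cite[Theorem 6.1]{CW}, in any arity. If
no member of $L$ contains an $n$-biclique, then the block of $M$ in which all supports have
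more than $n\rho$ elements is zero. So $M$ has finite index, a contradiction.
\end{remark}

\section{Classes in which the two notions coincide}\label{sec classes}

We say that $\HR$- and $\calS$-recognizability \emph{coincide in} a class $\calC$ if every
$\HR$-recognizable subset of $\calC$ is $\calS$-recognizable. The first theorem
characterizes this property in general.

\begin{theorem}\label{thm classes}
Let $\calC$ be any class of structures. Then $\HR$- and $\calS$-recognizability coincide in
$\calC$ if and only if every unbreakable subclass of $\calC$ is cut-sparse.
\end{theorem}

In particular they coincide in every cut-sparse class. The second theorem shows that this
simpler condition is also necessary in two natural settings. If $\Lambda$ is a finite set of
new unary relation symbols, let $\calC^\Lambda$ be the class of all $(R\cup\Lambda)$-structures
obtained from members of $\calC$ by interpreting these symbols arbitrarily.

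\begin{theorem}\label{thm cut-sparse}
Let $\calC$ be any class of structures. The following are equivalent.
\begin{itemize}
\item[(1)] $\calC$ is cut-sparse.
\item[(2)] $\calC$ is contained in an $\HR$-recognizable class in which $\HR$- and
$\calS$-recognizability coincide.
\item[(3)] For every $\Lambda$, every $\HR$-recognizable set of $(R\cup\Lambda)$-structures
agrees on $\calC^\Lambda$ with an $\calS$-recognizable set.
\end{itemize}
In particular, the two notions coincide in an $\HR$-recognizable class if and only if it is
cut-sparse.
\end{theorem}

The third theorem concerns \emph{hereditary} classes, those closed under induced substructures.

\begin{theorem}\label{thm hereditary}
Let $\calC$ be a hereditary class of structures. The following are equivalent.
\begin{itemize}
\item[(1)] $\HR$- and $\calS$-recognizability coincide in $\calC$.
\item[(2)] Every $\HR$-recognizable set agrees on $\calC$ with an $\calS$-recognizable set.
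\item[(3)] For some $n$, no member of $\calC$ contains an $n$-biclique.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm classes}}

We begin with the case of unbreakable classes.

\begin{lemma}\label{lem unbreakable}
Let $\calU$ be an unbreakable class. Every subset of $\calU$ is $\HR$-recognizable. Every
subset of $\calU$ is $\calS$-recognizable if and only if $\calU$ is cut-sparse.
\end{lemma}

\begin{proof}
Suppose that, for a scheme $\Pi$, there is a number $q$ such that $A\otimes_\Pi B\in\calU$
implies $\min(|A|,|B|)\le q$. Then the $\Pi$-matrix of any subset of $\calU$ is zero outside
finitely many rows and columns, so it has finite index. If $\Pi$ has no channel, then $q$ exists,
because $(D_A,D_B)$ is a separation of order $|S|$. This gives the first assertion, by
Proposition~\ref{prop matrix}(1).

Assume that $\calU$ is cut-sparse, and let $\Pi=(\emptyset,\Gamma)$. In a product
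$A\otimes_\Pi B\in\calU$, each set $N_e(u)$ of the cut $(D_A,D_B)$ is a union of sets $P_c(B)$. So
this cut has rank at most $2^{|\Gamma|}$. Hence there is a number $n$, depending only on $\Pi$ and
$\calU$, such that for each channel $c$, one of $P_c(A)$ and $P_c(B)$ has at most $n$ tuples. Let
$Z$ be the union of the supports of these small sets. Then $(D_A\cup Z,D_B\cup Z)$ is a separation
of order at most $n\rho|\Gamma|$. So $q$ exists again, and Proposition~\ref{prop matrix}(2) shows
that all subsets of $\calU$ are $\calS$-recognizable.

Assume now that $\calU$ is not cut-sparse. By Lemma~\ref{lem basic}(2), there are an integer $k$ and
members $A_i\otimes_{\Pi_k}B_i$ of $\calU$ such that $a_i=|A_i|$ and $b_i=|B_i|$ both tend to
infinity. Passing to a subsequence, we may assume that $\min(a_{i+1},b_{i+1})>a_i+b_i$. Let $L$ be
the set of these members. If $i<j$, then $A_i\otimes_{\Pi_k}B_j$ has $a_i+b_j$ elements. This
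number lies strictly between $a_{j-1}+b_{j-1}$ and $a_j+b_j$, so the product is not in $L$. Thus the
rows of $A_i$ and $A_j$ differ in the column of $B_j$, and $L$ is not $\calS$-recognizable.
\end{proof}

We can now prove the theorem. If $\calC$ has an unbreakable subclass which is not cut-sparse, then
Lemma~\ref{lem unbreakable} gives a subset of $\calC$ that is $\HR$-recognizable and not
$\calS$-recognizable.

Conversely, suppose that all unbreakable subclasses of $\calC$ are cut-sparse, and let
$L\subseteq\calC$ be $\HR$-recognizable. For every unbreakable class $\calU$, the set $L\cap\calU$ is
unbreakable and cut-sparse. It is therefore $\calS$-recognizable, and $L$ agrees with it on $\calU$.
By Theorem~\ref{thm sets}, $L$ is $\calS$-recognizable.\qed

\medskip
The last step also yields the answer to the question of Courcelle and Weil recalled in the
introduction.

\begin{corollary}\label{cor example}
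If an $\HR$-recognizable set is not $\calS$-recognizable, then it has an unbreakable subset which is
not $\calS$-recognizable.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm cut-sparse}}

Let $\gamma\colon\mathbb N\to\mathbb N$ be nondecreasing and unbounded. We denote by $\calN_\gamma$ the
class of structures all of whose cuts $\xi$ satisfy
\[\rk(\xi)\ge\gamma(\bc(\xi)).\]
This class is cut-sparse. Conversely, every cut-sparse class is contained in some $\calN_\gamma$.
Indeed, let $g$ be a strictly increasing function such that $\bc(\xi)\le g(\rk(\xi))$ for the cuts of
its members, and let $\gamma(n)$ be the least $k$ with $g(k)\ge n$.

Although it is defined by infinitely many conditions, $\calN_\gamma$ is recognizable.

\begin{proposition}\label{prop Ngamma}
Each class $\calN_\gamma$ is $\HR$-recognizable.
\end{proposition}

\begin{proof}
Fix a set $S$ of sources and let $t=|S|^\rho$. We consider the matrix of the condition
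$H\glue H'\in\calN_\gamma$. By (M1), we may fix the structure induced on $S$ by $H$, and that induced
by $H'$. Adding the tuples of these two structures to both $H$ and $H'$ does not change
$G=H\glue H'$. So we may assume that $H$ and $H'$ induce the same structure on $S$, and then they are
induced substructures of $G$. The cuts of $G$ are the unions $\xi\cup\xi'$, where $\xi$ and $\xi'$ are
cuts of $H$ and $H'$ which are \emph{compatible}, that is, which agree on $S$.

The required inequality for the cuts with $\bc\le t$ is expressed by a monadic second-order sentence.
By (R4), it gives a matrix of finite index. By Lemma~\ref{lem basic}(1), an $n$-biclique with $n>t$
lies in $H$ or in $H'$. As $\gamma$ is nondecreasing, the inequality for the remaining cuts is
equivalent to the conjunction of
\begin{equation}\label{eq gamma}
\rk(\xi\cup\xi')\ge\gamma(\bc(\xi))\quad\text{for all compatible $\xi,\xi'$ with $\bc(\xi)>t$}
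\end{equation}
and of the symmetric condition. By (M2), it suffices to show that the matrix of (\ref{eq gamma}) has
finite index.

Let $(e,N)$ be a neighbourhood of $\xi$, with $e=(r,I)$. Call it \emph{private} if
$N\not\subseteq S^{\bar I}$ and $N$ is not the set $N_e(w)$, computed for $\xi$, of a tuple $w$ of
sources. Let $\pi(\xi)$ be the number of private neighbourhoods, and define $\pi(\xi')$ in the same way.

If $u$ is a tuple over $D_H$ with an entry outside $S$, then $N_e(u)$ is the same for $\xi$ and for
$\xi\cup\xi'$. So a private neighbourhood of $\xi$ is a neighbourhood of $\xi\cup\xi'$. It is not a
neighbourhood of $\xi'$, since it involves an element of $D_H\setminus S$. The same holds with $\xi$ and
$\xi'$ exchanged. Therefore
\[\rk(\xi\cup\xi')=\pi(\xi)+\pi(\xi')+\varepsilon(\xi,\xi'),\]
where $\varepsilon(\xi,\xi')$ counts the neighbourhoods of $\xi\cup\xi'$ that are private for neither
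cut. Each of these is either a subset of $S^{\bar I}$, or the set $N_e(w)$ of a tuple $w$ of sources for
one of the three cuts $\xi$, $\xi'$, $\xi\cup\xi'$. So $\varepsilon(\xi,\xi')\le\kappa$, where $\kappa$
depends only on $R$ and $|S|$.

For each $j\le\kappa$, the equality $\varepsilon(\xi,\xi')=j$ is a first-order statement about $G$,
equipped with its sources and with unary relations for $D_H$, for $D_{H'}$ and for the cut. Let
$\theta(\xi)$ be the first-order theory, up to a large enough fixed quantifier depth, of $H$ with its
sources and the cut $\xi$. Define $\theta(\xi')$ likewise. These theories range over a finite set. They
determine whether $\xi$ and $\xi'$ are compatible and, by (R3), they determine $\varepsilon(\xi,\xi')$.

It follows that the minimum of $\pi(\xi')+\varepsilon(\xi,\xi')$, over the cuts $\xi'$ of $H'$ compatible
with $\xi$, depends only on $H'$ and $\theta(\xi)$. Denote it by $\mu_{H'}(\theta(\xi))$. It is at most
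$\kappa$: if all elements of $D_{H'}\setminus S$ are put on the first side of $\xi'$, then $\pi(\xi')=0$.
Now (\ref{eq gamma}) says that
\[\pi(\xi)+\mu_{H'}(\theta(\xi))\ge\gamma(\bc(\xi))\quad\text{for all cuts $\xi$ of $H$ with }\bc(\xi)>t.\]
So the column of $H'$ is determined by the function $\mu_{H'}$, from a finite set to
$\{0,\dots,\kappa\}$. There are finitely many such functions.
\end{proof}

\paragraph{(1) implies (2) and (3)}
Choose $\gamma$ with $\calC\subseteq\calN_\gamma$. Then (2) follows from Proposition~\ref{prop Ngamma} and
Theorem~\ref{thm classes}. Unary symbols have no patterns, so $\calC^\Lambda$ is contained in the class
$\calN_\gamma$ of $(R\cup\Lambda)$-structures. If $L$ is $\HR$-recognizable, then $L\cap\calN_\gamma$ is
$\HR$-recognizable and cut-sparse, hence $\calS$-recognizable. It agrees with $L$ on $\calC^\Lambda$.

\paragraph{(2) implies (1)}
Let $\calC'$ be an $\HR$-recognizable class which is not cut-sparse. By Theorem~\ref{thm classes}, it
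suffices to find an unbreakable subclass of $\calC'$ which is not cut-sparse.

Choose $k$ such that $\bc$ is unbounded on the cuts of rank at most $k$ of members of $\calC'$. Let $L^*$
be the set of pairs $(G,X)$ such that $G\in\calC'$ and the cut $(X,D_G\setminus X)$ has rank at most $k$.
We view these pairs as structures with one more unary relation. The condition on the rank is first-order,
so $L^*$ is $\HR$-recognizable by (R4), (M2) and Proposition~\ref{prop matrix}(1). Hence there is a
function $F$ such that every structure of this signature with at most $s$ sources has the same type, and
the same row in the matrix of $L^*$, as one with at most $F(s)$ elements.

For each $n$, let $(G_n,X_n)$ be a smallest member of $L^*$ whose cut is crossed by an $n$-biclique. The
class $\{G_n\mid n\ge1\}$ is not cut-sparse. Let $(Y,Z)$ be a separation of $G_n$ of order at most $s$,
where $s^\rho<n$. By Lemma~\ref{lem basic}(1), the biclique lies in one side, say in $Y$. Replace the
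substructure of $(G_n,X_n)$ induced by $Z$ with one that has the same type and row, and at most $F(s)$
elements. The result is in $L^*$. Its substructure induced by $Y$ is unchanged, so its cut is still crossed
by an $n$-biclique. By minimality, $|Z|\le F(s)$. Thus $\{G_n\mid n\ge1\}$ is unbreakable.

\paragraph{(3) implies (1)}
Let $\Lambda=\{p,q\}$. Let $L$ be the set of $(R\cup\Lambda)$-structures in which the sets $p$ and $q$ are
joined and have the same cardinality.

We first check that $L$ is $\HR$-recognizable. Let $G=H\glue H'$, with $s$ sources. Let $d(H)$ be the number
of elements of $D_H\setminus S$ in $p$, minus the number of those in $q$, and define $d(H')$ likewise. Let
$d_0$ be the corresponding difference among the sources of $G$. It depends only on the types of $H$ and $H'$,
and $|d_0|\le s$. The sets $p$ and $q$ have the same cardinality if and only if $d(H)+d(H')+d_0=0$.

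If $G\in L$, then $|d(H)|\le s$ and $|d(H')|\le s$. This is clear if $p$ and $q$ have at most $s$ elements.
Otherwise, by Lemma~\ref{lem basic}(1), one of $d(H)$ and $d(H')$ is $0$, and the other is $-d_0$. So $G\in L$
if and only if
\begin{itemize}
\item $p$ and $q$ are joined, and
\item $|d(H)|\le s$, $|d(H')|\le s$ and $d(H)+d(H')+d_0=0$.
\end{itemize}
The first condition is first-order, and the second depends on a bounded amount of information about $H$. Both
give matrices of finite index, so $L$ is $\HR$-recognizable.

Now suppose that $\calC$ is not cut-sparse. By Lemma~\ref{lem basic}(2), there is an integer $k$ such that, for
every $m$, some member $A\otimes_{\Pi_k}B$ of $\calC$ has joined sets $V\subseteq D_A$ and $W\subseteq D_B$ of at
least $m$ elements each. For $1\le i,j\le m$, let $A^i$ be $A$ with $i$ elements of $V$ put in $p$, and let $B^j$
be $B$ with $j$ elements of $W$ put in $q$; no other element is put in $p$ or $q$. The products
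$A^i\otimes_{\Pi_k}B^j$ lie in $\calC^\Lambda$, and they lie in $L$ exactly when $i=j$. So the $\Pi_k$-matrix of
any set that agrees with $L$ on $\calC^\Lambda$ has infinite index, and (3) fails. This completes the proof of
Theorem~\ref{thm cut-sparse}.\qed

\subsection{Proof of Theorem~\ref{thm hereditary}}

If (3) holds, then $\calC$ is cut-sparse. So (1) and (2) hold by Theorems~\ref{thm classes}
and~\ref{thm cut-sparse}, the latter with $\Lambda=\emptyset$.

Suppose that (3) fails. We construct an $\HR$-recognizable set $L\subseteq\calC$ that agrees on $\calC$ with no
$\calS$-recognizable set. This refutes both (1) and (2).

Fix $N\ge1$ and let $m=2\rho N$. Take a member $G$ of $\calC$ with a very large biclique, enumerate its two sides
as $u_1,u_2,\dots$ and $v_1,v_2,\dots$, and put $w_i=u_iv_i$. By Ramsey's theorem, we can keep $2m$ of the indices,
renumbered $1,\dots,2m$, so that for each $\ell\le\rho$ the quantifier-free type of
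$(w_{i_1},\dots,w_{i_\ell})$ is the same for all $i_1<\dots<i_\ell$.

Suppose that $w_i(x)=w_j(y)$ for some positions $x,y$ and some $i<j$. Then this holds for all $i<j$, so
$w_1(x)=w_3(y)=w_2(x)$ and $w_1(x)=w_2(y)=w_3(y)$. It follows that the entries at the positions $x$ and $y$ do not
depend on the index. Let $Z$ be the set of entries at such constant positions. Each of the other entries of $w_i$
lies outside $Z$ and occurs in no $w_j$ with $j\ne i$. Let $U_i$ and $V_i$ be the sets of entries outside $Z$ of
$u_i$ and of $v_i$. Their sizes $a=|U_i|$ and $b=|V_i|$ do not depend on $i$. Since the $u_i$ are distinct, and so
are the $v_i$, we have $1\le a,b\le\rho$. Also $|Z|\le\rho$.

Let $X=Z\cup U_1\cup\dots\cup U_m$ and $Y=V_{m+1}\cup\dots\cup V_{2m}$. Each element of $X$ is an entry of some
$w_i$ with $i\le m$, and each element of $Y$ is an entry of some $w_j$ with $j>m$. Consider the cut $(X,Y)$ of
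$G[X\cup Y]$. By the choice of the indices, the set $N_e(u)$ depends only on $e$, on the positions at which the
entries of $u$ occur in the tuples $w_i$, and on the relative order of their indices $i$. So the rank of this cut
is at most a number $k$ that depends only on $R$. By Lemma~\ref{lem basic}(2), $G[X\cup Y]=A\otimes_{\Pi_k}B$ with
$D_A=X$ and $D_B=Y$.

For $N<i,j\le2N$, let $A_i$ be the restriction of $A$ to $Z\cup U_1\cup\dots\cup U_{bi}$, and let $B_j$ be the
restriction of $B$ to $V_{m+1}\cup\dots\cup V_{m+aj}$. The product $G^N_{i,j}=A_i\otimes_{\Pi_k}B_j$ is an induced
substructure of $G$, so it is in $\calC$. It has $|Z|+ab(i+j)$ elements. In this product, the sets
$D_{A_i}\setminus Z$ and $D_{B_j}$ are joined by the tuples of the biclique, and both have more than $N$ elements.
By Lemma~\ref{lem basic}(1), each separation of order $s\le N$ has a side with at most $s+\rho$ elements.

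Let $N$ range over a sequence which grows so fast that structures $G^N_{i,j}$ with different values of $N$ have
different sizes. Let $L$ be the set of those $G^N_{i,j}$ for which $i+j=3N+1$. It is unbreakable, hence
$\HR$-recognizable by Lemma~\ref{lem unbreakable}. Comparing sizes shows that $G^N_{i,j}\notin L$ if
$i+j\ne3N+1$. So the $\Pi_k$-matrix of any set that agrees with $L$ on $\calC$ contains $N\times N$ permutation
matrices for arbitrarily large $N$. Such a set is not $\calS$-recognizable.\qed

\subsection{Examples}

The first two examples are outside the scope of \cite[Theorem 6.1]{CW}. The third shows that
Theorem~\ref{thm classes} cannot be simplified for general classes.

\begin{example}\label{ex triangles}
Let $\calC$ be the class of undirected graphs in which every edge lies in a triangle having a vertex of degree
$2$. This class is first-order definable. Every undirected graph is an induced subgraph of a member: add a new
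common neighbour to the two ends of each edge.

Nevertheless $\calC$ is cut-sparse. Let a cut $(X,Y)$ be crossed by a biclique with sides $x_1,\dots,x_n\in X$
and $y_1,\dots,y_n\in Y$, where $n\ge3$. For each $i$, there is a vertex $z_i$ whose only neighbours are $x_i$ and
$y_i$. If $z_i\in X$, then its set of neighbours in $Y$ is $\{y_i\}$. If $z_i\in Y$, then $x_i$ is the only vertex
of $X$ adjacent to $z_i$. We obtain $n$ distinct neighbourhoods, so the cut has rank at least $n$. Thus every
$\HR$-recognizable subset of $\calC$ is $\VR$-recognizable.
\end{example}

\begin{example}
Consider the structures with one ternary relation in which any two entries of a tuple determine the third. They
include partial Steiner triple systems and the multiplication tables of groups, so their Gaifman graphs can be
arbitrarily large cliques. They contain no $2$-biclique. Hence an $\HR$-recognizable set of such structures is
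$\calS$-recognizable.
\end{example}

\begin{example}
Let $\calC$ consist of the disjoint unions of a clique $K_n$ with $n$ isolated vertices, for $n\ge1$. Its
unbreakable subclasses are finite, so the two notions coincide in $\calC$. But $\calC$ is not cut-sparse. By
Theorem~\ref{thm cut-sparse}, it is not $\HR$-recognizable. Since it agrees with a finite set on every unbreakable
class, this also shows that $\HR$-recognizability is needed in Theorem~\ref{thm sets}.
\end{example}

\section{Conclusion}

We have characterized the $\HR$-recognizable sets that are $\VR$-recognizable, and the classes in which the two
notions coincide, for finite graphs and for finite relational structures. The exclusion of a complete bipartite
subgraph is the exact condition for hereditary classes. For recognizable classes, only the complete bipartite
subgraphs that cross cuts of low rank matter. We leave two questions open.

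\medskip
\noindent$\bullet$\enspace On which classes $\calC$ does every $\HR$-recognizable set agree with an
$\calS$-recognizable one, when no colours are allowed? Theorem~\ref{thm hereditary} settles the case of
hereditary classes. Theorem~\ref{thm cut-sparse} settles the case of $\calS$-recognizable classes, for which this
property is the same as coincidence in $\calC$. In general we only know that cut-sparseness is sufficient.

\medskip
\noindent$\bullet$\enspace Is there a counterpart of Theorem~\ref{thm classes} for countable structures? Our
proofs choose representatives of minimum size, and so they rely on finiteness.

\end{document}
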